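\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The sign-sequence constant is not bounded by a multiple of the Steinitz constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Steinitz constant $S(L)$ of a normed space $L$ measures how well the partial sums of a zero-sum family can be controlled by reordering it. The sign-sequence constant $SS(L)$ measures how well the partial sums of a sequence can be controlled by changing signs. Chobanyan proved that $S(L)\le SS(L)$.

We show that the reverse inequality fails for every constant factor. We give an explicit $d$-dimensional space in which $SS(L)/S(L)\ge c\sqrt{\log d}/(\log\log d)^2$.
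\end{abstract}

\section{Introduction}

Let $L$ be a real normed space of dimension $d$. We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$ for an absolute constant $C$, and $|\cdot|$ for the Euclidean norm.

The \emph{sign-sequence constant} $SS(L)$ is the least $r$ such that every finite sequence $v_1,\dots,v_n$ in the unit ball has signs $\varepsilon_t\in\{-1,1\}$ with $\|\varepsilon_1v_1+\dots+\varepsilon_kv_k\|\le r$ for all $k$. The \emph{Steinitz constant} $S(L)$ is the least $r$ such that every finite zero-sum family in the unit ball has an ordering whose partial sums all have norm at most $r$.

The known bounds for the two constants run in parallel. In general $S(L)\le d$, by Grinberg and Sevast'yanov \cite{GS}, and $SS(L)\le 2d-1$, by B\'ar\'any and Grinberg \cite{BG}. Chobanyan \cite{Ch} proved that $S(L)\le SS(L)$, and this inequality has been the main route to better bounds on $S(L)$. It transfers to orderings Banaszczyk's Euclidean bound $O(\sqrt d+\sqrt{\log n})$ \cite{Ba12}, and also the recent bound $O(\sqrt d)$ of OpenAI \cite{OAI}, by which both Euclidean constants have order $\sqrt d$.

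Lund and Magazinov \cite{LM} record the question of whether Chobanyan's theorem has a converse, that is, whether $SS(L)\le C\cdot S(L)$ for an absolute constant $C$. They show that the Euclidean plane has $SS=\sqrt3$, whereas its Steinitz constant is $\sqrt5/2$; this rules out $C=1$. Kintali (see the exposition \cite{Ho}) recently found sequences of Euclidean unit vectors that force a signed partial sum of order $\sqrt{\log d}$ in the max norm. That result involves two different norms and gives no upper bound for orderings. We know of no earlier spaces in which $SS(L)/S(L)$ is shown to be unbounded. Here we answer the question in the negative.

\begin{thm}\label{thm:main}
For every sufficiently large $d$ there is a $d$-dimensional normed space $L_d$ with
\[
S(L_d)\lesssim\sqrt d\,(\log\log d)^{3/2}
\qquad\text{and}\qquad
SS(L_d)\gtrsim\sqrt{\frac{d\log d}{\log\log d}}.
\]
\end{thm}

The space is explicit. From now on $d$ is large. Let $\rho=2^s$ be the power of two with $\log^9d\le\rho<2\log^9d$, let $m$ be the largest integer with $\rho^m\le\sqrt d$, and put $d_i=d\rho^{i-m}$. Thus $s$ has order $\log\log d$, $m$ has order $\log d/\log\log d$, and $d_i\ge\sqrt d$ for $i\ge1$. Divide the coordinates into blocks,
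\[
\R^d=E_1\oplus\dots\oplus E_m,\qquad \dim E_i=\lfloor d_i\rfloor\quad\text{for }i<m.
\]
Then $d_i/2\le\dim E_i\le d_i$ for all $i\le m$. Writing $x^{(i)}$ for the component of $x$ in $E_i$, let $L_d$ be $\R^d$ with the norm
\[
\|x\|=\max_{1\le i\le m}\ \max\Big\{|x^{(i)}|,\ \frac{\sqrt d}{d_i}\,\|x^{(i)}\|_1\Big\}.
\]

The upper bound comes from a Steinitz lemma in which one ordering is nearly optimal for all the blocks at once.

\begin{thm}\label{thm:blocks}
Let $v_1,\dots,v_n\in\R^d$ have sum zero, and suppose that $|v_t^{(i)}|\le1$ for all $t$ and $i$. Then the vectors can be ordered so that every partial sum $x$ satisfies
\[
|x^{(i)}|\lesssim s^{3/2}\sqrt{d_i}\qquad(1\le i\le m).
\]
\end{thm}

Since $\|x^{(i)}\|_1\le\sqrt{d_i}\,|x^{(i)}|$, this gives the bound on $S(L_d)$ in Theorem \ref{thm:main}. In section \ref{sec:lower} we show that the analogous statement for signs must lose a factor of order $\sqrt m$. So Theorem \ref{thm:blocks} cannot be obtained by transference from a theorem on signs.

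The reason for the gap is that a sign is a single bit, which all $m$ blocks must share. A position in an ordering has many binary digits, and different digits can serve different blocks. The example was suggested by the similar gap between the geometric and combinatorial $L_2$ discrepancies of boxes; see \cite{MNT}.

The proof of Theorem \ref{thm:blocks} uses two constructions. The \emph{class} of a vector specifies which block its next digit serves, and a \emph{schedule} records the digits chosen so far. Cancelling rounding errors by linear feedback, and estimating what remains one spectral scale at a time, are ideas that also appear in \cite{OAI}, in a different form; we use no result of that paper. We do not address the question of whether $SS(\ell_\infty^d)=O(\sqrt d)$.

\section{Rounding under many constraints}

Banaszczyk's theorem \cite{Ba98} states that if a closed symmetric convex set $K$ has standard Gaussian measure at least $1/2$, then any vectors of Euclidean norm at most $1$ have a signed sum in $5K$. We need the following standard consequence.

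\begin{lem}\label{lem:round}
Let $u_1,\dots,u_n$ be vectors of norm $O(1)$ in a Euclidean space, let $\gamma$ be a standard Gaussian vector in that space, and let $\alpha_1,\dots,\alpha_n\in[0,1]$. Suppose that finitely many seminorms $N_k$ are given, with \emph{prices} $q_k\ge1$ such that $\sum_ke^{-q_k}=O(1)$. Then there are $\chi_t\in\{0,1\}$ such that
\[
N_k\Big(\sum_t(\chi_t-\alpha_t)u_t\Big)\lesssim\sqrt{q_k}\;\mathbb E N_k(\gamma)\qquad\text{for all }k.
\]
\end{lem}

\begin{proof}
We may assume that $|u_t|\le1$. The seminorm $N_k$ has Lipschitz constant at most $\sqrt{\pi/2}\,\mathbb EN_k(\gamma)$. By Gaussian concentration and a union bound, the set
$K=\{x:N_k(x)\le C\sqrt{q_k}\,\mathbb EN_k(\gamma)\text{ for all }k\}$
has measure at least $1/2$ if $C$ is a large constant.

Now round one binary digit at a time, as in \cite{LSV}. If all $\alpha_t$ are multiples of $2^{-l}$, apply Banaszczyk's theorem to the indices of the odd multiples. This makes all $\alpha_t$ multiples of $2^{-l+1}$, and changes $\sum\alpha_tu_t$ by an element of $5\cdot2^{-l}K$. The total change lies in $5K$. General $\alpha_t$ follow by taking a limit.
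\end{proof}

\section{Classes of vectors}

Fix $v_1,\dots,v_n$ as in Theorem \ref{thm:blocks}; we may assume that none is zero. Fix $J\ge1$ with $2^J\ge n$. Put $\Lambda=\log^4d$ and $\eta=1/\log d$, and add an empty block $E_{m+1}=\{0\}$. For $1\le i\le m+1$ define a Euclidean norm by
\begin{equation}\label{eq:norms}
|x|_i^2=\sum_{k=1}^m4^{|i-k|}\,\frac{d_i}{d_k}\,|x^{(k)}|^2.
\end{equation}
Whenever $i$ is fixed, inner products and the order $\preceq$ on operators refer to this norm. We then write $x=x^-+x^0+x^+$ for the components of $x$ in the blocks $k<i$, $k=i$ and $k>i$, and $F=E_1\oplus\dots\oplus E_{i-1}$. We have
\[
|v_t|_i^2\le d,\qquad |v_t^0|_i\le1,\qquad |v_t^+|_i^2\le 8/\rho,\qquad |x|_i^2\le(4/\rho)\,|x|_{i+1}^2.
\]

For $R\subseteq[n]$ and an integer \emph{level} $j$, put $G(R,j)=\Lambda^{-1}2^{-j}\sum_{t\in R}v_t\otimes v_t$. The ridge regression identity reads
\[
\phi_i(x;R,j):=\ip{x}{(I+G(R,j))^{-1}x}
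=\min_c\Big\{\Big|x-\sum_{t\in R}c_tv_t\Big|_i^2+\Lambda2^j\sum_{t\in R}c_t^2\Big\}.
\]
Hence, for $R'\supseteq R$ and $u\ge0$,
\begin{equation}\label{eq:compare}
\phi_i(x;R',j-u)\le\max(4/\rho,2^{-u})\,\phi_{i+1}(x;R,j).
\end{equation}

We define sets $R^i_j$ for $j<J$, taking $i=m+1,m,\dots,1$ in turn. Put $R_j^{m+2}=\varnothing$, and $R_j^i=[n]$ for $j<0$. For $j\ge0$, start with $R=R_{j-1}^i$. If $\phi_i(v_t;R,j)>400$ for some $t\in R$, call the level $j$ \emph{special for $i$}. In that case, as long as some $t\in R\setminus R_j^{i+1}$ has $\phi_i(v_t;R,j)>100$, delete it from $R$. At other levels delete nothing. Let $R_j^i$ be the resulting set. Then $R_j^{i+1}\subseteq R_j^i\subseteq R_{j-1}^i$. For fixed $i$ we abbreviate
\[
R_j=R_j^i,\qquad G_j=G(R_j,j),\qquad M_j=(I+G_j)^{-1}.
\]
Note that $G_{j-1}\succeq2G_j$.

\begin{lem}\label{lem:classes}
We have $R_j^1=[n]$, and $\ip{v_t}{M_jv_t}\le400$ whenever $j\ge0$ and $t\in R_j$. For $i\ge2$ there are $O(d_{i-1}\log d)$ special levels, and the sum of $2^{-j}$ over all deleted indices, with $j$ the level of deletion, is $O(\Lambda d_{i-1}\log d)$.
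\end{lem}

\begin{proof}
The first claim holds because $|v_t|_1^2\le2$. The second holds by construction for $t\notin R_j^{i+1}$, and by \eqref{eq:compare} and downward induction on $i$ for $t\in R_j^{i+1}$.

Let $P$ be the orthogonal projection onto $F$, and put
\[
\Phi(G)=\log\frac{\det(I+dP+G)}{\det(I+G)}=\log\det\big(I+dP(I+G)^{-1}P\big).
\]
This lies in $[0,2d_{i-1}\log(1+d)]$, and it never decreases during the construction, since $G$ only decreases.

A deletion at level $j$ subtracts $\epsilon\, v_t\otimes v_t$ from $G$, where $\epsilon=\Lambda^{-1}2^{-j}$. Here $w=\ip{v_t}{(I+G)^{-1}v_t}>100$, whereas $w'=\ip{v_t}{(I+dP+G)^{-1}v_t}\le3$. So $\Phi$ increases by
$\log(1-\epsilon w')-\log(1-\epsilon w)\ge97\epsilon$.
This bounds the sum over deleted indices.

Let $j'<j$ be consecutive special levels, and let $t$ be an index that makes $j$ special. Then $\ip{v_t}{M_jv_t}>400$. Also $\ip{v_t}{M_{j'-2}v_t}\le100$: this follows from \eqref{eq:compare} if $t\in R_{j'}^{i+1}$, and otherwise from the fact that $t$ was not deleted at level $j'$. Since $|v_t-v_t^-|_i\le2$, we get $\ip{v_t^-}{M_jv_t^-}\ge18^2$ and $\ip{v_t^-}{M_{j'-2}v_t^-}\le12^2$. So the quadratic form of $I+dPM_jP$ at $v_t^-$ is at least twice that of $I+dPM_{j'-2}P$. As the first operator dominates the second, $\Phi(G_j)\ge\Phi(G_{j'-2})+\log2$. The intervals $(j'-2,j]$ cover each level at most three times, which bounds the number of special levels.
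\end{proof}

The \emph{class} of $t$ at level $j$ is the largest $i$ with $t\in R_j^i$. For each $t$, the levels at which it has a given class form an interval. For fixed $i\le m$, let $j_t$ be the level at which $t$ is deleted from $R^{i+1}$, with $j_t=\infty$ if there is none. The index $t$ can have class $i$ only at levels $j\ge j_t$. By Lemma \ref{lem:classes} and \eqref{eq:compare}, the $j_t$ take $O(d_i\log d)$ distinct values, and
\begin{equation}\label{eq:entry}
\sum_t2^{-j_t}\lesssim\Lambda d_i\log d,\qquad
\ip{v_t}{M_{j_t-s-1}v_t}\lesssim1/\rho\quad\text{if }s<j_t<\infty.
\end{equation}

Still with $i$ fixed, put $D_0=M_0$ and $D_a=M_a-M_{a-1}\succeq0$ for $0<a<J$. Write $A|_E$ for the compression of an operator $A$ to a subspace $E$, and define
\begin{gather*}
[x]_a^2=\ip{x}{D_ax},\qquad \delta_a=\tr D_a,\qquad Q_a=(M_a+I/d)|_F,\\
\beta_a=\tr(D_a|_{E_i})+\tr(Q_a^{-1}D_a|_F).
\end{gather*}

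\begin{lem}\label{lem:bands}
The following hold, with sums over the levels $0,\dots,J-1$.
\begin{enumerate}
\item[(a)] $\sum_aD_a\preceq I$ and $G_aM_a^2\preceq2D_a$. Also $\sum_a\lambda G_a(I+\lambda G_a)^{-2}\preceq2I$ for every $\lambda>0$.
\item[(b)] $\sum_a\sqrt{\delta_a}\lesssim d$.
\item[(c)] $\sum_a\beta_a\le\dim E_i+O(d_{i-1}\log d)$, and $[v_t^-+v_t^0]_a^2\lesssim\beta_a$ for $t\in R_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by telescoping from
\[
(I+\lambda G_a)^{-1}-(I+\lambda G_{a-1})^{-1}\succeq(I+\lambda G_a)^{-1}-(I+2\lambda G_a)^{-1}\succeq\tfrac12\lambda G_a(I+\lambda G_a)^{-2}.
\]

For (b), fix $k$ and let $\lambda_a$ be the $k$th largest eigenvalue of $G_a$, so that $\lambda_a\le\lambda_{a-1}/2$. For $a\ge1$ its contribution to $\delta_a$ is
$(1+\lambda_a)^{-1}-(1+\lambda_{a-1})^{-1}\le\min(1,1/\lambda_a,\lambda_{a-1})$.
The square roots of these contributions have sum $O(1)$. Now sum over $k$.

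For (c), put $Q_{-1}=I/d$ on $F$. Then $D_a|_F=Q_a-Q_{a-1}$, so
$\tr(Q_a^{-1}D_a|_F)\le\log\det Q_a-\log\det Q_{a-1}$, and the sum telescopes. The last claim holds because $|v_t^0|_i\le1$ and $\ip{v_t^-}{Q_av_t^-}\le22^2+1$.
\end{proof}

Finally, we select the vectors that will be used to cancel errors. On the range of $G_j$, put
\[
H_j=G_j+\eta G_j(G_j+d^{-2}I)^{-1},\qquad K_j=(H_j-G_j)H_j^{-1/2},
\]
and let $K_j$ vanish on the kernel of $G_j$. Inverses of $G_j$ and $H_j$ are always taken on this range. For $t\in R_j$ put $\ell_t=\ip{v_t}{G_j^{-1}v_t}$ and $h_t=\ip{v_t}{H_j^{-1}v_t}$. Call $t\in R_j$ a \emph{helper} for $(i,j)$ if $\ell_t\le d^2$. As long as $t$ remains in $R_j$, the number $\ell_t$ at least doubles from each level to the next.

\begin{lem}\label{lem:helpers}
Every helper has $h_t\le\min(\ell_t,802/\eta)$. The terms of $G_j$ that come from non-helpers have sum at most $H_j/4$. Moreover, $\|\sum_jK_j^2\|\lesssim1$.
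\end{lem}

\begin{proof}
Comparing eigenvalues gives $H_j^{-1}\preceq G_j^{-1}$ and $H_j^{-1}\preceq(2/\eta)(M_j+d^{-2}G_j^{-1})$. Hence $h_t\le\ell_t$ and $h_t\le(802/\eta)\max(1,\ell_t/d^2)$. Since $\sum_{t\in R_j}\ell_t\le\Lambda2^jd$, the sum of $\Lambda^{-1}2^{-j}h_t$ over non-helpers is at most $802/(\eta d)<1/4$. This proves the first two claims.

On an eigenvector of $G_j$ with eigenvalue $\lambda$, the operator $K_j^2$ has eigenvalue at most
\[
\eta\min(1,d^2\lambda,1/\lambda)\lesssim\eta\sum_{0\le k\le2\log_2d}\frac{2^k\lambda}{(1+2^k\lambda)^2}.
\]
The last claim now follows from Lemma \ref{lem:bands}(a).
\end{proof}

\section{Schedules}

We place the vectors on the circle $\R/\mathbb Z$. Equivalently, we work on $\R$ with a periodic family of copies of each vector, and make all choices periodically. Copies are counted separately.

Let $h=2^{-j}$. A \emph{schedule of level $j$} gives each vector a probability distribution of one of two kinds.
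\begin{enumerate}
\item A vector at the \emph{cell} $[b,b+h]$, where $b\in h\mathbb Z$, is uniform on that cell.
\item A vector at the \emph{point} $b\in h\mathbb Z$ has mass $p_t$ spread uniformly on $[b-h,b]$, and mass $1-p_t$ spread uniformly on $[b,b+h]$.
\end{enumerate}
The set of vectors at one cell or one point is a \emph{node}. We write $\Pi_t$ for the distribution function of the vector $t$.

To obtain the schedule of level $0$, split $[n]$ into two sets. Put one at the cell $[0,1]$, and the other at the point $0$ with $p_t=1/2$. To pass from level $j$ to level $j+1$, do the following.
\begin{enumerate}
\item Regard the vectors at each cell as vectors at its midpoint, with $p_t=1/2$. Their distributions do not change.
\item Split the node at each point $b$ into inner and outer vectors. Condition the distribution of an inner vector on $[b-h/2,b+h/2]$, and that of an outer vector on the complement. The inner vectors form the new node at $b$, and keep their values of $p_t$.
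\item Split the outer vectors between the cells $[b-h,b-h/2]$ and $[b+h/2,b+h]$.
\item Make small corrections, specified below, to the numbers $p_t$ at the points of level $j+1$.
\end{enumerate}
The support of each vector shrinks as the level increases. The splits form a binary tree with root $[n]$, and each node is a vertex of this tree. By induction, a point of level $j$ has depth $j$ or $j+1$, and a cell of level $j$ has depth $j+1$ or $j+2$.

Describe a split by numbers $\chi_t\in\{0,1\}$, with $\chi_t=1$ for the first alternative. Put $z_t=\chi_t-\alpha_t$, where $\alpha_t=p_t$ in step 3 and $\alpha_t=1/2$ otherwise. To compensate for the bias, give each vector a \emph{weight} $\omega_t$, initially $1$. In a split it is divided by $2\alpha_t$ if $\chi_t=1$, and by $2(1-\alpha_t)$ if $\chi_t=0$.

In steps 2 and 3, the old distribution is the mixture of the two possible new ones with coefficients $\alpha_t$ and $1-\alpha_t$. So the split adds $z_t\psi_t$ to $\Pi_t$, where $\psi_t$ is the difference of the two possible distribution functions. The function $\psi_t$ is bounded by $1$ in absolute value, is supported on $[b-h,b+h]$, and is linear between the points of level $j+1$. In step 2, $\psi_t(b)=0$. For $c\in\{b-h/2,b,b+h/2\}$, the \emph{error of class $i$ at $c$} is
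\begin{equation}\label{eq:error}
\xi=\sum_tz_t\psi_t(c)v_t,
\end{equation}
where $t$ ranges over the vectors being split that have class $i$ at level $j$.

We need every node to be a fair sample of the whole family. A \emph{test} is a function $f$ from $[n]$ to the symmetric matrices of some order $k_f$, with $0\preceq f(t)\preceq I$. Each test has a level $j_f\le J$ and a price $q_f$. For $u\ge0$, put
\[
q_u=\log\log d+2\log(2+u),\qquad\theta_u=\Lambda d\,2^{-u}.
\]
For fixed $i\le m$, call $t$ \emph{$a$-old} if $t\in R_a$ and $j_t\le a+s$, and put
\[
\tau_a=2^{-a-2s}\sum_{t\text{ is $a$-old}}[v_t]_a^2.
\]
For $i=m+1$ no index is $a$-old. We use the following tests, for every $i$ and all $0\le a\le j<J$. Each is zero where it is not specified, and $0/0=0$.
\begin{enumerate}
\item[(T1)] $(\eta/802)\,H_j^{-1/2}v_t\otimes H_j^{-1/2}v_t$ for helpers $t$; level $j+1$, price $q_0$.
\item[(T2)] If $i\le m$, the indicator of $j_t=j$; level $j$, price $q_0$.
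\item[(T3)] If $a+2s<J$, $\min(1,[v_t]_a^2/\tau_a)$ for $a$-old $t$; level $a+2s$, price $q_0$.
\item[(T4)] $\min(1,[v_t]_a^2/\theta_{j-a})$ for $t\in R_a$; level $j$, price $q_{j-a}$.
\end{enumerate}
There is one more test, (T5), the constant $1$, with level $J$ and price $1$. The tests of any one level satisfy $\sum_fe^{-q_f}=O(1)$. Put
\[
\sigma_f=2^{-j_f}\Big\|\sum_{t=1}^nf(t)\Big\|,\qquad\lambda_f=q_f\log(ek_f).
\]
For (T1) we have $\sigma_f\le\eta\Lambda$. For (T3)--(T5) we have $\sigma_f\le1$; in the case of (T4) this uses $\tr(D_aG_a)\le\tr(M_aG_a)\le d$.

\begin{lem}\label{lem:schedule}
The splits and corrections up to level $J$ can be chosen as follows.
\begin{enumerate}
\item[(a)] For each $t$, the absolute values of all corrections to $p_t$ sum to at most $1/100$. Hence $1/2\le\omega_t\le2$ throughout.
\item[(b)] For every test $f$ and every node $\nu$ of level $j_f$ and depth $k$,
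\[
\Big\|\sum_{t\in\nu}\omega_tf(t)-2^{-k}\sum_{t=1}^nf(t)\Big\|\lesssim\sqrt{\lambda_f(\sigma_f+\lambda_f)}.
\]
In particular, $\sum_{t\in\nu}f(t)\lesssim\sigma_f+q_f$ for scalar tests.
\item[(c)] Every error \eqref{eq:error} made at level $j$ satisfies, for $0\le a\le j$,
\[
[\xi^-+\xi^0]_a^2\lesssim q_{j-a}\beta_a,\qquad
\Big[\sum_tz_t\psi_t(c)y_t\Big]_a^2\lesssim q_{j-a}\sum_t[y_t]_a^2.
\]
The sums have the same range as in \eqref{eq:error}, and $(y_t)$ is any of three families:
\begin{enumerate}
\item[(c1)] $y_t=v_t^+$;
\item[(c2)] $y_t=0$ if $t$ is $a$-old and $[v_t]_a^2>\tau_a$, and $y_t=v_t$ otherwise;
\item[(c3)] $y_t=0$ if $[v_t]_a^2>\theta_{j-a}$, and $y_t=v_t$ otherwise.
\end{enumerate}
\item[(d)] The correction for such an error subtracts numbers $\mu_t$ from the $p_t$ at the point $c$, where
\[
\xi-\sum_t\mu_tv_t=M_j\xi+K_jx\qquad\text{for some $x$ with }|x|_i\lesssim[\xi]_j.
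\]
\end{enumerate}
\end{lem}

\begin{proof}
We choose the splits one after another by Lemma \ref{lem:round}. If $t$ has class $i$ at the current level $j$, let $u_t$ consist of the $t$th standard basis vector of $\R^n$ together with the vectors
\[
\psi_t(c)\,v_t^0,\qquad\psi_t(c)\,Q_j^{1/2}v_t^-,\qquad\psi_t(c)\,M_j^{1/2}v_t
\]
for the three points $c$. These are measured in $|\cdot|_i$ and placed in orthogonal summands reserved for class $i$. Each $t$ has only one class, so Lemma \ref{lem:classes} shows that $u_t$ has norm $O(1)$. In the initial split, use only the basis vectors and the constraints for (b). We now list the seminorms.

\medskip
\noindent\textbf{Constraints for (c).} The quantities $[\xi^0]_a$ and $[\xi^-]_a$ are seminorms of $\sum z_tu_t$. Their Gaussian second moments are $\tr(D_a|_{E_i})$ and $\tr(Q_j^{-1}D_a|_F)$, and both are at most $\beta_a$, because $Q_j\succeq Q_a$. The other quantities in (c) are seminorms of $z$, with Gaussian second moments at most $\sum_t[y_t]_a^2$. Give all of these the price $q_{j-a}$.

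\medskip
\noindent\textbf{Constraints for (b).} Suppose that we split a set $\nu$ of depth $k$, and let $f$ be a test with $u=j_f+2-k>0$. The sum of $\omega_tf(t)$ over a child of $\nu$ is half the sum over $\nu$, plus a term $\sum_{t\in\nu}z_tc_tf(t)$. The coefficients $c_t=O(1)$ are known before the split. Give the norm of this term the price $q_f+u$. For symmetric matrices $A_t$ of order $k_f$ and independent standard Gaussians $\gamma_t$, we have \cite{Tr}
\[
\mathbb E\Big\|\sum\gamma_tA_t\Big\|\le\sqrt{2\log(2k_f)}\,\Big\|\sum A_t^2\Big\|^{1/2}.
\]
So, after rounding, the term has norm $\lesssim\big(\lambda_f(1+u)\|\sum_{t\in\nu}f(t)\|\big)^{1/2}$.

Put $\Delta=\sqrt{\lambda_f(\sigma_f+\lambda_f)}$. We claim that the left side of (b) is at most $A\Delta2^{3u/4}$ for every set of depth $k\le j_f+2$, where $A$ is a large constant. It is zero at the root. If the claim holds for $\nu$, then $\|\sum_{t\in\nu}f(t)\|\lesssim A(\sigma_f+\lambda_f)2^u$. The left side for a child is therefore at most $(A/2+O(\sqrt A))\Delta2^{3u/4}$. As $2^{-3/4}>1/2$, this proves the claim. Nodes of level $j_f$ have $0\le u\le2$, and (b) follows.

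\medskip
\noindent\textbf{Constraints for (a) and (d).} Consider an error $\xi$ of class $i$ at $c$. Let $\nu'$ be the node of level $j+1$ at the point $c$, and let $k'$ be its depth. The set $\nu'$ and its weights are known before the split, except when $c=b$ in step 2; there $\xi=0$ and no correction is needed. Put
\[
G'=\frac{2^{k'-j}}{\Lambda}\sum_{\text{helpers }t\in\nu'}\omega_t\,v_t\otimes v_t,\qquad H'=G'+H_j-G_j.
\]
For (T1), the ratio $\lambda_f/(\eta\Lambda)$ tends to $0$ as $d$ grows. So (b) and Lemma \ref{lem:helpers} give $H_j/2\preceq H'\preceq2H_j$. Let $y=\xi-M_j\xi=G_jM_j\xi$, and for the helpers in $\nu'$ set
\[
\mu_t=\frac{2^{k'-j}\omega_t}{\Lambda}\,\ip{v_t}{H'^{-1}y}.
\]
Then $\sum\mu_tv_t=G'H'^{-1}y=y-K_jx$, where $x=H_j^{1/2}H'^{-1}y$. Moreover,
\[
|x|_i^2\le4\ip{y}{H_j^{-1}y}\le4\ip{\xi}{G_jM_j^2\xi}.
\]
With Lemma \ref{lem:bands}(a), this proves (d).

The same inequality gives $|x|_i\le2|M_j^{1/2}\xi|_i$. So $\mu_t$ is a linear functional of $M_j^{1/2}\xi$, of norm $O(\sqrt{h_t}/\Lambda)$. Give $|\mu_t|$ the price $\log(d^2/h_t)$. Since $G'\preceq2H_j$, the helpers in $\nu'$ have $\sum h_t\lesssim\Lambda d$, so these prices are allowed for all classes together. By Lemma \ref{lem:helpers}, the rounding gives
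\[
|\mu_t|\lesssim\frac1\Lambda\sqrt{h_t\log(d^2/h_t)}\lesssim\frac{\log d}{\Lambda}\min(1,\ell_t^{1/4}).
\]
A vector receives at most four corrections for each class and level. Its value of $\ell_t$ at least doubles at each level, and is at most $d^2$ while it is a helper. So its corrections total $O(m\log^2d/\Lambda)$, which is less than $1/100$. This proves (a), and shows that the $p_t$ stay in $[0.49,0.51]$.

\medskip
In each of the three groups, the prices satisfy $\sum e^{-q}=O(1)$. So Lemma \ref{lem:round} meets all the constraints at once, and the construction continues to level $J$.
\end{proof}

\section{Upper bound on $S(L_d)$}

Take the schedules of Lemma \ref{lem:schedule}. Let $g(T)$ be the change in $\sum_t\Pi_t(T)v_t$ between level $0$ and level $J$; only finitely many copies contribute to it. Write $g=g_1+\dots+g_{m+1}$, where $g_i$ collects the changes made in splits by vectors of class $i$, together with the corrections for the errors of class $i$.

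\begin{lem}\label{lem:estimate}
For every $i$ and $T$, we have $|g_i(T)|_i^2\lesssim s^3d_i$.
\end{lem}

\begin{proof}
Fix $i$ and $T$. Let $\mathcal N_j$ be the set of vectors whose support at level $j$ contains $T$. These sets decrease with $j$, and each is a union of $O(1)$ nodes.

For $i\le m$, let $\mathcal M$ be the set of $t$ with $j_t<\infty$ and $t\in\mathcal N_{j_t}$. It contains every $t\in\mathcal N_j$ that has class $i$ at level $j$. By (T2) and \eqref{eq:entry},
\begin{equation}\label{eq:met}
|\mathcal M|\lesssim\Lambda d_i\log d.
\end{equation}
For $i=m+1$ we have $v_t^+=0$, and we put $\mathcal M=\varnothing$. Define
\[
w_a=\beta_a+\delta_a/d+\sum_{t\in\mathcal M}[v_t^+]_a^2.
\]
By Lemma \ref{lem:bands} and \eqref{eq:met},
\begin{equation}\label{eq:w}
w_a\lesssim d^2\delta_a,\qquad
\sum_aw_a\lesssim\begin{cases}d_i,&i\le m,\\ d\log d,&i=m+1.\end{cases}
\end{equation}

Let $\xi_j$ be the sum of the terms $z_t\psi_t(T)v_t$ of class $i$, over the splits of level $j$. Only $O(1)$ splits affect $T$, either directly or through their corrections, and they involve only vectors of $\mathcal N_j$. All changes are linear between the points of level $j+1$. Hence Lemma \ref{lem:schedule}(c), with the family (c1), gives
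\begin{equation}\label{eq:single}
[\xi_j]_a^2\lesssim q_{j-a}w_a\qquad(a\le j).
\end{equation}
Similarly, Lemma \ref{lem:schedule}(d) gives $g_i(T)=\sum_j(M_j\xi_j+K_jx_j)$ with $|x_j|_i^2\lesssim q_0w_j$.

Put $X_a=\sum_{j\ge a}\xi_j$, so that $\sum_jM_j\xi_j=\sum_aD_aX_a$. Since $\sum D_a\preceq I$ and $\|\sum K_j^2\|\lesssim1$, the Cauchy--Schwarz inequality gives
\[
|g_i(T)|_i^2\lesssim\sum_a[X_a]_a^2+q_0\sum_aw_a.
\]
It remains to show that $\sum_a[X_a]_a^2\lesssim s^3d_i$.

We will twice use the following observation. The coefficients $z_t\psi_t(T)$ of a single vector, summed over any interval of levels, give the change in $\Pi_t(T)$ apart from corrections. So that vector contributes at most $2[v_t]_a$ to the seminorm of the corresponding sum of the $\xi_j$. Also, any vector that contributes to $X_a$ satisfies $[v_t]_a^2\lesssim w_a$, by Lemma \ref{lem:bands}(c).

Fix $a$ with $\delta_a>0$, and let $U=U_a$ be the least integer with $\theta_U\le\delta_a/d$. Then $2s\le\log_2d\le U\lesssim\log(d^2/\delta_a)$.

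We first treat the levels $j=a+u$ with $u\ge U$. By (T4), the vectors of $\mathcal N_j\cap R_a$ with $[v_t]_a^2\le\theta_u$ have $\sum[v_t]_a^2\lesssim q_u\theta_u$. By (c3), their part of $\xi_j$ has seminorm $O(q_u\sqrt{\theta_u})$. Group the other terms according to the first $u\ge U$ for which $[v_t]_a^2>\theta_u$. By (T4) again, only $O(q_u)$ vectors contribute to the group $u$. Each has $[v_t]_a^2\le2\theta_u$ if $u>U$, and $[v_t]_a^2\lesssim w_a$ if $u=U$. The observation above, and the inequality $\theta_U\le w_a$, now give
\begin{equation}\label{eq:far}
\Big[\sum_{j\ge a+U}\xi_j\Big]_a\lesssim q_U\sqrt{w_a}+\sum_{u\ge U}q_u\sqrt{\theta_u}\lesssim q_U\sqrt{w_a}.
\end{equation}
Together with \eqref{eq:single}, this yields the crude bound
\begin{equation}\label{eq:crude}
[X_a]_a^2\lesssim U^3w_a.
\end{equation}

\noindent\textbf{Case 1.} $\delta_a<d^{-20}$. By \eqref{eq:w} and \eqref{eq:crude},
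$[X_a]_a^2\lesssim d^2\delta_a\log^3(1/\delta_a)\lesssim\sqrt{\delta_a}/d$.
By Lemma \ref{lem:bands}(b), all these $a$ together contribute $O(1)$. In the remaining cases $U\lesssim\log d$ and $q_U\lesssim s$.

\medskip
\noindent\textbf{Case 2.} $\delta_a\ge d^{-20}$ and $i=m+1$. By \eqref{eq:w} and \eqref{eq:crude}, these $a$ contribute $O(d\log^4d)$, which is less than $d_{m+1}=\rho d$.

\medskip
\noindent\textbf{Case 3.} $\delta_a\ge d^{-20}$ and $i\le m$. By \eqref{eq:single}, the levels $a\le j<a+2s$ contribute $O(s^{3/2}\sqrt{w_a})$ to $[X_a]_a$.

Consider the levels $a+2s\le j<a+U$. By (T3), the set $\mathcal N_{a+2s}$ contains $O(s)$ vectors that are $a$-old and have $[v_t]_a^2>\tau_a$. By the observation, they contribute $O(s\sqrt{w_a})$ in total. The other $a$-old vectors of $\mathcal N_{a+2s}$ have $\sum[v_t]_a^2\lesssim s\tau_a$. Every contributing vector that is not $a$-old is counted in
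\[
Y_a=\sum_{t\in\mathcal M:\ j_t>a+s}[v_t]_a^2.
\]
So, by (c2), the remaining vectors contribute $O(s\sqrt{\tau_a+Y_a})$ at each of these $O(\log d)$ levels. With \eqref{eq:far}, we obtain
\[
[X_a]_a^2\lesssim s^3w_a+(\tau_a+Y_a)\log^3d.
\]

Now sum over $a$. If $t$ is $a$-old, then $a\ge j_t-s$ and $t\in R_a$. By Lemma \ref{lem:classes}, the sum of $[v_t]_a^2$ over all $a$ with $t\in R_a$ is at most $400$. Thus
\[
\sum_a\tau_a\le\frac{400}{\rho}\sum_t2^{-j_t},\qquad
\sum_aY_a=\sum_{t\in\mathcal M:\ j_t>s}\ip{v_t}{M_{j_t-s-1}v_t}.
\]
By \eqref{eq:entry} and \eqref{eq:met}, both sums are $O(\Lambda d_i\log d/\rho)=O(d_i/\log^4d)$. Together with \eqref{eq:w}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
By \eqref{eq:norms} and Lemma \ref{lem:estimate}, for every block $k$,
\[
|g(T)^{(k)}|\le\sum_{i=1}^{m+1}2^{-|i-k|}\sqrt{d_k/d_i}\;|g_i(T)|_i\lesssim s^{3/2}\sqrt{d_k}.
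\]
At level $0$ every distribution is uniform modulo $1$. Since $\sum v_t=0$, the sum of $(\Pi_t(T)-\Pi_t(0))v_t$ over all copies vanishes at that level. At level $J$ it therefore equals $g(T)-g(0)$.

Choose a position for each vector in its support at level $J$, with the positions distinct modulo $1$, and order the vectors by their positions in $(0,1]$. The sum of the vectors in $(0,T]$ differs from $g(T)-g(0)$ only through vectors whose support contains $0$ or $T$. By (T5) there are $O(1)$ of these, and the theorem follows.
\end{proof}

\section{Lower bound on $SS(L_d)$}\label{sec:lower}

A random sequence gives the lower bound. For a fixed choice of signs the $m$ blocks behave independently, and there are too few choices of signs to keep all of them small.

\begin{lem}\label{lem:lower}
Let $h=\lfloor m/256\rfloor$. There is a sequence of $hd$ vectors in the unit ball of $L_d$ such that every choice of signs produces a partial sum $x$ and a block $i$ with $\|x^{(i)}\|_1\ge d_i\sqrt h/64$.
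\end{lem}

\begin{proof}
Let $n_i=\dim E_i$, and index the standard basis of $E_i$ by the residues modulo $n_i$. For $1\le t\le hd$, let $v_t^{(i)}$ be the basis vector with index $t$, multiplied by a uniformly random sign. These signs are independent over all $t$ and $i$. Since $d_i\ge\sqrt d$, we have $\|v_t\|=1$.

Fix $\varepsilon_1,\dots,\varepsilon_{hd}\in\{-1,1\}$. For each $i$, choose $\lfloor d/n_i\rfloor\ge d/(2n_i)$ disjoint intervals of $hn_i$ consecutive indices. In the sum of the $\varepsilon_tv_t^{(i)}$ over one such interval, the $n_i$ coordinates are independent, and each is a sum of $h$ independent signs. By the Paley--Zygmund inequality, a coordinate has absolute value at least $\sqrt h/2$ with probability at least $3/16$. By Hoeffding's inequality, the probability that fewer than $n_i/8$ coordinates are this large is at most $e^{-n_i/128}$.

These events are independent over all blocks and intervals. So the probability that all of them occur is at most $e^{-md/256}<2^{-hd}$. By a union bound over the $2^{hd}$ choices of $\varepsilon$, there is a sequence such that, for every $\varepsilon$, the signed sum over some interval has $\ell_1$ norm at least $n_i\sqrt h/16$ in some block $E_i$. One of the two partial sums at the ends of that interval has $\|x^{(i)}\|_1\ge n_i\sqrt h/32\ge d_i\sqrt h/64$.
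\end{proof}

The partial sum in Lemma \ref{lem:lower} has $\|x\|\ge\sqrt{hd}/64$. Hence $SS(L_d)\gtrsim\sqrt{md}$, and the proof of Theorem \ref{thm:main} is complete.

\end{document}
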